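\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ER}{Erd\H{o}s--R\'{e}nyi }
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A sharp synchronization theorem for oscillator networks with random shortcuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take any network of identical Kuramoto oscillators and add random links to it. How many are needed before almost every initial state falls into synchrony? A connected \ER graph is globally synchronizing with high probability, but extra edges can create stable waves, so a network may contain such a graph and still fail. Here we find the exact amount of randomness that forces synchrony. Let an adversary add edges to $G(n,p)$, up to $\gamma$ times the degree at each vertex, and add repulsive edges or remove edges, up to $\delta$ times the degree. We prove that if $\gamma+8\delta<2$, then with high probability every resulting network is globally synchronizing, all the way down to the connectivity threshold. For $\log(n)/n\ll p\ll1$, we prove that this fails whenever $\gamma+8\delta>2$. Thus any graph of maximum degree $\Delta\gg\log n$ is synchronized by $(1/2+\varepsilon)\Delta$ random shortcuts per vertex, and the factor $1/2$ is optimal. Rewiring more than a third of its edges synchronizes any network of minimum degree $\gg\log n$. We also show that the critical connectivity for subgraphs of a sparse random graph is exactly $3/4$, a value that was conjectured, and recently disproved, for subgraphs of the complete graph.
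\end{abstract}

\maketitle

\begin{quotation}
Real networks mix structured links with random ones, and the two kinds compete. Rings and lattices support rotating waves, whereas random links pull all the oscillators toward a common phase. We determine when the random links are certain to win. Provided the degrees are large enough, it suffices that more than one third of the links at each oscillator are random, however the others are arranged. The fraction is optimal, and the obstruction is a wave made of six clusters. We also determine exactly how many links can be cut from a sparse random network, or opposed by repulsive links, before synchrony is lost. The positive results all follow from one trigonometric inequality, which treats every link separately and uses only two moments of the phase distribution.
\end{quotation}

\section{Introduction}

A network of identical Kuramoto oscillators~\cite{Kuramoto} is \emph{globally synchronizing} if almost every initial condition leads to the state in which all phases agree. Two kinds of networks have been studied most closely.

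The first kind is dense. Taylor~\cite{Taylor} showed that a large enough minimum degree forces synchrony. After several improvements, Kassabov, Strogatz, and Townsend~\cite{KSTdense} proved that it suffices to link each oscillator to three quarters of the others. The constant $3/4$ was conjectured to be optimal,~\cite{Open} but Lepsveridze and Zhang~\cite{LZ} recently disproved this. O'Keeffe~\cite{OKlower,OKupper} has since placed the critical connectivity between $0.6929$ and $0.717$. Its value is unknown.

The second kind is random. Ling, Xu, and Bandeira~\cite{LXB} proved that the \ER graph $G(n,p)$ is globally synchronizing with high probability when $p\gg\log(n)/n^{1/3}$. Kassabov, Strogatz, and Townsend~\cite{KSTrandom} lowered this to $p\gg\log^2(n)/n$ and asked about other random graph models. Abdalla \emph{et al.}~\cite{ABKSST} reached the connectivity threshold and treated good expanders, and Jain, Mizgerd, and Sawhney~\cite{JMS} showed that the random graph process synchronizes as soon as it is connected. Some condition on the degree is needed, since random cubic graphs fail.~\cite{CGM}

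Most networks of interest are neither dense nor fully random. Watts and Strogatz~\cite{WS} reported that a lattice with random shortcuts synchronizes almost as readily as an all-to-all network. Yet rings carry stable twisted states,~\cite{WSG} and Medvedev~\cite{Medvedev} showed that such states also play an important role on small-world graphs. Containing a synchronizing subgraph is not enough, because adding edges can create new attractors.~\cite{LXB} In optimization this is known as a failure of robustness to a monotone adversary. The landscape guarantees available for spheres of dimension two or more withstand such an adversary, while those for the circle do not.~\cite{MABB,McRae} So how much structure can a random graph overcome?

We answer this question exactly. Suppose that, at every vertex of a random graph, the added edges number at most $\gamma$ times the original degree, and the removed or repulsive edges number at most $\delta$ times the original degree. The changes may be chosen after seeing the graph. We prove that the boundary of guaranteed global synchrony is the line
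\begin{equation}
\gamma+8\delta=2. \label{eq:line}
\end{equation}
Below the line, every such network is globally synchronizing (Corollary~\ref{cor:ER}). Above it, for $\log(n)/n\ll p\ll1$, some such network is not (Corollary~\ref{cor:sharp}). At the endpoint $\gamma=2$, one random link controls two arbitrary ones. This gives a global synchronization theorem for small worlds built on any substrate (Corollary~\ref{cor:small}). At the endpoint $\delta=1/4$, we show that removing edges is already enough to destroy synchrony (Theorem~\ref{thm:bridge}). Hence the local resilience~\cite{SV} of global synchrony is exactly $1/4$: the $3/4$ conjecture is true inside sparse random graphs, although it is false inside the complete graph.

The closest earlier result is McRae's criterion,~\cite{McRae} which builds on work of Rakoto Endor and Waldspurger.~\cite{REW} It guarantees synchrony when a diagonally normalized Laplacian has condition number less than $2$. In our setting it gives the region $2\gamma+4\delta<1$. So it already yields the positive statement at $\gamma=0$, but at $\delta=0$ it asks for four times as many random links as are needed. The rest of the region below~\eqref{eq:line}, and the matching constructions in random graphs, are new to our knowledge.

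We work with the system
\begin{equation}
\frac{d\theta_v}{dt}=\sum_{u=1}^nA_{uv}\sin(\theta_u-\theta_v),\qquad 1\le v\le n, \label{eq:dyn}
\end{equation}
where $A$ is real and symmetric. Diagonal entries have no effect. This is the gradient flow of
\[
E_A(\theta)=\frac12\sum_{u,v}A_{uv}\bigl(1-\cos(\theta_u-\theta_v)\bigr),
\]
whose Hessian is the quadratic form
\begin{equation}
Q(\varphi)=\frac12\sum_{u,v}A_{uv}\cos(\theta_u-\theta_v)(\varphi_u-\varphi_v)^2. \label{eq:hess}
\end{equation}
We call an equilibrium \emph{stable} if $Q\ge0$, and \emph{strictly stable} if $Q(\varphi)>0$ for all nonconstant $\varphi$. Since $E_A$ is analytic, every trajectory converges to an equilibrium. By the center-stable manifold theorem, almost every trajectory converges to a stable one.~\cite{GLPR} Thus $A$ is globally synchronizing if all its stable equilibria are in phase. Conversely, the rotations of a strictly stable equilibrium attract an open set, so one such state that is not in phase rules out global synchrony.

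Our main inequality is deterministic. Let $G$ be a symmetric matrix with positive row sums $d_v$; we identify a graph with its adjacency matrix. Put $\vol=\sum_vd_v$, $\pi_v=d_v/\vol$, $D=\operatorname{diag}(d_v)$, and
\[
\alpha(G)=\bigl\|D^{-1/2}GD^{-1/2}-\sqrt\pi\sqrt\pi^{\top}\bigr\|,
\]
where $\|\cdot\|$ is the spectral norm. For a graph, $\alpha(G)$ is the largest modulus of a nontrivial eigenvalue of the random walk. A \emph{$(\gamma,\delta)$-perturbation} of $G$ is a matrix
\[
A=G+P-N,
\]
where $P$ and $N$ are symmetric with nonnegative entries and
\[
\sum_uP_{uv}\le\gamma d_v,\qquad \sum_uN_{uv}\le\delta d_v\qquad\text{for all }v.
\]
An entry of $N$ removes an edge if it sits on an edge of $G$, and is a repulsive link otherwise.

\section{Overview of the proof strategy}

Ling \emph{et al.}~\cite{LXB} tested the Hessian on the vectors $\cos\theta$ and $\sin\theta$. In the resulting inequality, an attractive edge helps a pattern most when its ends are $60^\circ$ apart, and it then contributes $1/4$. A repulsive edge helps most when its ends are opposite, and it contributes $2$. The random links contribute at most $-1/2$ in a state with zero order parameter. Balancing these three numbers predicts~\eqref{eq:line}.

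The difficulty lies with partly coherent states, including those with only a few stray oscillators. To handle them, we subtract from the test a multiple of the equilibrium equations, with the order parameter as the multiplier. First- and second-order conditions are also combined in the condition number method.~\cite{REW,McRae} The new step is to bound each added or removed edge by a function of one endpoint plus the same function of the other. All contributions then become multiples of a single quantity $S$, which vanishes only at synchrony. No amplification argument is needed.

For sharpness we construct two patterns. A six-cluster wave works everywhere above the line except when $\gamma=0$. There we use a four-cluster state, which is only marginally stable on its own. In a sparse graph it can be made strictly stable by a small number of oscillators placed between the clusters.

\section{Bounds from the first two moments of the phases}

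Fix a state $\theta$ and write $\langle f\rangle=\sum_v\pi_vf(\theta_v)$. Its first two moments are
\[
\rho_1=\langle e^{i\theta}\rangle,\qquad\rho_2=\langle e^{2i\theta}\rangle.
\]
After a rotation we may assume that $\rho_1=r\in[0,1]$. Define
\begin{equation}
S=\tfrac12\bigl(1-r^4+|\rho_2-r^2|^2\bigr). \label{eq:S}
\end{equation}
If $S=0$, then $r=1$ and all phases agree. For two angles $x,y$ we use the abbreviations
\[
c=\cos(x-y),\qquad X=\cos x,\qquad Y=\cos y,
\]
and we introduce the kernel
\begin{equation}
K(x,y)=(1-c)\bigl(c-r(X+Y)\bigr). \label{eq:K}
\end{equation}
We write $K_{uv}=K(\theta_u,\theta_v)$. The following is the only place where stability is used.

\begin{lem}\label{lem:test}
If $\theta$ is a stable equilibrium of~\eqref{eq:dyn}, then $\sum_{u,v}A_{uv}K_{uv}\ge0$.
\end{lem}
\begin{proof}
Let $c_{uv}=\cos(\theta_u-\theta_v)$. By~\eqref{eq:hess},
\[
\sum_{u,v}A_{uv}c_{uv}(1-c_{uv})=Q(\cos\theta)+Q(\sin\theta)\ge0.
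\]
Multiplying the equilibrium equation at $v$ by $\sin\theta_v$, summing, and symmetrizing gives
\[
\sum_{u,v}A_{uv}\sin(\theta_u-\theta_v)(\sin\theta_u-\sin\theta_v)=0.
\]
The half-angle formulas show that
\[
\sin(x-y)(\sin x-\sin y)=(1-c)(X+Y).
\]
Subtract $r$ times the second sum from the first.
\end{proof}

The background $G$ pushes this sum in the opposite direction.

\begin{lem}\label{lem:G}
For every state $\theta$,
\[
\frac1\vol\sum_{u,v}G_{uv}K_{uv}\le-\bigl(1-7\alpha(G)\bigr)S.
\]
\end{lem}
\begin{proof}
First average over independent $u,v$ with law $\pi$. The means of $c$ and $c^2$ are $r^2$ and $(1+|\rho_2|^2)/2$. The mean of $(1-c)(X+Y)$ is $2r-2r\langle\cos^2\theta\rangle=r(1-\re\rho_2)$. Hence
\[
\sum_{u,v}\pi_u\pi_vK_{uv}=r^2\re\rho_2-\frac{1+|\rho_2|^2}2=-S.
\]

Now let $R_{uv}=G_{uv}/\vol-\pi_u\pi_v$ and $\alpha=\alpha(G)$. The rows and columns of $R$ sum to zero, so for complex vectors $f,g$,
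\[
\Bigl|\sum_{u,v}R_{uv}f_u\overline{g_v}\Bigr|\le\alpha\,\sigma(f)\sigma(g),
\]
where $\sigma$ is the standard deviation under $\pi$. Put $z_v=e^{i\theta_v}$. Then $\sigma(z)^2=1-r^2$. Also $\sigma(z^2)\le2\sigma(z)$, because $|z_u^2-z_v^2|\le2|z_u-z_v|$. Up to terms that depend on only one of $u$ and $v$, the entry $K_{uv}$ equals
\[
\re\Bigl(z_u\overline z_v-\tfrac12z_u^2\overline z_v^{\,2}+\tfrac r2z_u^2\overline z_v+\tfrac r2z_u\overline z_v^{\,2}\Bigr).
\]
Therefore $|\sum R_{uv}K_{uv}|\le\alpha(3+2r)(1-r^2)$. Since $3+2r\le\frac72(1+r^2)$, this is at most $7\alpha S$.
\end{proof}

\section{Bounds on added and removed edges}

We know nothing about $P$ and $N$ except their row sums, so we look for bounds on $K$ that split between the two ends of an edge. Both lemmas below use the elementary fact
\begin{equation}
|X+Y|\le2\bigl|\cos\tfrac{x-y}2\bigr|=\sqrt{2+2c}. \label{eq:XY}
\end{equation}

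\begin{lem}\label{lem:P}
For every state $\theta$ there is a function $f\ge0$ on the circle with $\langle f\rangle\le S/2$ and
\[
K(x,y)\le\tfrac12\bigl(f(x)+f(y)\bigr)\qquad\text{for all }x,y.
\]
\end{lem}
\begin{proof}
We distinguish two ranges of $r$.

\textbf{Case 1: $r^2\le1/2$.} Take $f(x)=(1-2rX)^2/4$. The two factors in~\eqref{eq:K} add up to $1-r(X+Y)$, so
\[
K\le\tfrac14\bigl(1-r(X+Y)\bigr)^2\le\tfrac12\bigl(f(x)+f(y)\bigr),
\]
the second step by convexity. With $s=\re\rho_2-r^2$, we have
\begin{align*}
4\langle f\rangle&=1-2r^2+2r^4+2r^2s\\
&\le1-2r^2+3r^4+s^2\le1-r^4+s^2\le2S.
\end{align*}

\textbf{Case 2: $r^2>1/2$.} Let $\beta=17/40$ and take $f(x)=2\beta r(1-X)$. Since $(1+r)(1+r^2)\ge1.7\cdot2r=8\beta r$,
\[
\langle f\rangle=2\beta r(1-r)\le\tfrac14(1-r^4)\le S/2.
\]
Put $w=1-c\in[0,2]$. The required bound $K\le\beta r(2-X-Y)$ follows from
\begin{equation}
\frac{w(1-w)}r+|w-\beta|\,|X+Y|\le2\beta. \label{eq:case2}
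\end{equation}
If $w\le\beta$, the left side is at most $2w+2(\beta-w)=2\beta$.

If $w>\beta$, then~\eqref{eq:XY} gives $|X+Y|\le\sqrt{4-2w}\le(3-w)/\sqrt2$. Also $w(1-w)/r\le jw(1-w)/\sqrt2$, where $j=2$ for $w\le1$ and $j=1$ for $w>1$. So $\sqrt2$ times the left side of~\eqref{eq:case2} is at most
\begin{multline*}
-(j+1)w^2+(j+3+\beta)w-3\beta\\
\le\frac{(j+3+\beta)^2}{4(j+1)}-3\beta.
\end{multline*}
This equals $1.172\ldots$ for $j=1$ and $1.177\ldots$ for $j=2$. Both are less than $2\sqrt2\,\beta=1.202\ldots$.
\end{proof}

\begin{lem}\label{lem:N}
For every state $\theta$ there is a function $g\ge0$ on the circle with $\langle g\rangle\le4S$ and
\[
-K(x,y)\le\tfrac12\bigl(g(x)+g(y)\bigr)\qquad\text{for all }x,y.
\]
\end{lem}
\begin{proof}
With $t=\sqrt{2+2c}$, inequality~\eqref{eq:XY} gives
\[
r(X+Y)-c\le1+rt-t^2/2\le1+r^2/2.
\]
Moreover, $1-c=\frac12|e^{ix}-e^{iy}|^2\le|e^{ix}-r|^2+|e^{iy}-r|^2$. So we may take $g(x)=(2+r^2)|e^{ix}-r|^2$. Its mean is $(2+r^2)(1-r^2)\le2(1-r^4)\le4S$.
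\end{proof}

Putting the four lemmas together gives our main criterion.

\begin{thm}\label{thm:main}
Let $G$ be a symmetric matrix with positive row sums. If
\[
\gamma+8\delta+14\,\alpha(G)<2,
\]
then every $(\gamma,\delta)$-perturbation of $G$ is globally synchronizing, and all its stable equilibria are in phase.
\end{thm}
\begin{proof}
Let $\theta$ be a stable equilibrium for $A=G+P-N$. By Lemma~\ref{lem:P} and the symmetry of $P$,
\[
\sum_{u,v}P_{uv}K_{uv}\le\sum_v\gamma d_vf(\theta_v)\le\frac{\gamma S}2\vol.
\]
In the same way, Lemma~\ref{lem:N} gives $-\sum N_{uv}K_{uv}\le4\delta S\vol$. By Lemmas~\ref{lem:test} and~\ref{lem:G},
\[
0\le\frac1\vol\sum_{u,v}A_{uv}K_{uv}\le-\frac S2\bigl(2-\gamma-8\delta-14\alpha(G)\bigr).
\]
Hence $S=0$.
\end{proof}

We have not optimized the coefficient of $\alpha(G)$; for $\gamma=\delta=0$, McRae's condition $\alpha(G)<1/3$ is better.~\cite{McRae} The coefficients of $\gamma$ and $\delta$ are optimal, as we prove in Sections~\ref{sec:hex} and~\ref{sec:bridge}.

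A simple example already shows this for $\gamma$. Couple a ring of $n$ oscillators to their two nearest neighbors with unit strength, and add all-to-all coupling of strength $\kappa/n$. Taking the all-to-all part as $G$ gives $\alpha=0$ and $\gamma=2/\kappa$, so the network is globally synchronizing for $\kappa>1$. If $6$ divides $n$, the twisted state $\theta_v=\pi v/3$ has Hessian eigenvalues $1-\cos(2\pi k/n)$, except for $k=\pm n/6$, where they equal $(1-\kappa)/2$. So this state is strictly stable for $\kappa<1$.

\section{The global synchrony of perturbed random graphs and small worlds}

``With high probability'' means with probability tending to one as $n\to\infty$, and $\gamma,\delta,\varepsilon$ are fixed. Hoffman, Kahle, and Paquette~\cite{HKP} (Theorems 1.1 and 1.3) proved that, with high probability, $\alpha(G)=O((np)^{-1/2})$ for $G=G(n,p)$ with $p\ge(1+\varepsilon)\log(n)/n$. They also proved that $\alpha(G)=O((\log n)^{-1/2})$ for the random graph process stopped when it first becomes connected. Theorem~\ref{thm:main} therefore gives the following.

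\begin{cor}\label{cor:ER}
Let $\gamma+8\delta<2$. Let $G$ be either $G(n,p)$ with $p\ge(1+\varepsilon)\log(n)/n$, or the random graph process at the moment it becomes connected. With high probability, every $(\gamma,\delta)$-perturbation of $G$ is globally synchronizing.
\end{cor}

The case $\gamma=\delta=0$ recovers the known results for these graphs.~\cite{KSTrandom,ABKSST,JMS} We now regard the perturbation as the given network and the random graph as a set of shortcuts.

To \emph{rewire} a graph $H$ with probability $q$, first orient its edges so that in-degree and out-degree differ by at most one at every vertex; this is always possible. Then, independently with probability $q$, move the head of each edge to a random vertex chosen with probability proportional to its degree in $H$. Finally, forget the orientation. For a ring lattice oriented clockwise, this is the Watts--Strogatz model with multiple edges allowed.

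\begin{cor}\label{cor:small}
Let $H$ be any graph on $n$ vertices, with maximum degree $\Delta$. With high probability, each of the following networks is globally synchronizing:
\begin{enumerate}
\item[(i)] $H\cup G(n,p)$, if $np\gg\log n$ and $np\ge(1/2+\varepsilon)\Delta$;
\item[(ii)] the union of $H$ and a random $k$-regular graph, if $k$ is fixed and $\Delta\le2k-28\sqrt k$;
\item[(iii)] $H$ rewired with a fixed probability $q>1/3$, if the minimum degree of $H$ is $\gg\log n$.
\end{enumerate}
In (i) and (ii), the conclusion holds for all such $H$ simultaneously.
\end{cor}

Here and below we use Chernoff's inequality and the matrix Bernstein inequality.~\cite{Tropp} The latter says that independent, centered, symmetric $n\times n$ matrices with $\|Z_j\|\le L$ and $\|\sum\mathbb EZ_j^2\|\le V$ satisfy
\begin{equation}
\mathbb P\Bigl[\Bigl\|\sum_jZ_j\Bigr\|\ge t\Bigr]\le2n\exp\Bigl(-\frac{t^2}{2V+2Lt/3}\Bigr). \label{eq:bern}
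\end{equation}

\begin{proof}
In (i), all degrees of $G(n,p)$ are $(1+o(1))np$. So the edges of $H$ that are not already present form a $(\gamma,0)$-perturbation with a fixed $\gamma<2$, and Corollary~\ref{cor:ER} applies.

In (ii), Friedman's theorem~\cite{Friedman} bounds the moduli of the nontrivial adjacency eigenvalues by $2\sqrt{k-1}+o(1)$. Thus $\alpha<2/\sqrt k$, and Theorem~\ref{thm:main} applies with $\gamma=\Delta/k$.

In (iii), let $G$ consist of the moved edges and $P$ of the others. Let $h$ and $h^+$ be the vectors of degrees and out-degrees in $H$. With high probability, every $v$ has degree $(q+o(1))h_v$ in $G$ and $(1-q+o(1))h_v$ in $P$. As $(1-q)/q<2$, it remains to prove that $\alpha(G)=o(1)$.

Let $T=\operatorname{diag}(qh_v)$. Since $h^+_v=(1/2+o(1))h_v$ and
\[
\mathbb EG=q\,\frac{h^+h^\top+h(h^+)^\top}{\sum_vh_v},
\]
the matrix $T^{-1/2}(\mathbb EG)T^{-1/2}$ is within $o(1)$ in norm of a rank-one matrix. Apply~\eqref{eq:bern} to $T^{-1/2}(G-\mathbb EG)T^{-1/2}$, with one term for each edge of $H$. Both $L$ and $V$ are $O(1/\min_vh_v)$, so this matrix has norm $o(1)$. Replacing $T$ by the true degree matrix costs another $o(1)$. By Weyl's inequality, all eigenvalues of $D^{-1/2}GD^{-1/2}$ other than the trivial one are $o(1)$.
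\end{proof}

\section{Six-cluster waves above the threshold}\label{sec:hex}

In this section and the next, we put $d=np$ and assume that
\begin{equation}
p\to0,\qquad d/\log n\to\infty. \label{eq:range}
\end{equation}
Then all degrees of $G=G(n,p)$ are $(1+o(1))d$ with high probability.

We place six equal clusters at the corners of a hexagon. We strengthen the links between neighboring clusters and weaken those between opposite ones. Random fluctuations shift the equilibrium, and we must show that no single oscillator is shifted far. For this we use the leave-one-out method.~\cite{ZB}

\begin{thm}\label{thm:hex}
Assume~\eqref{eq:range}, and let $\gamma>0$, $\delta\ge0$, and $\gamma+8\delta>2$. With high probability, $G(n,p)$ has a $(\gamma,\delta)$-perturbation with entries in $\{-1,0,1\}$ that has a strictly stable equilibrium that is not in phase. If $\delta\le1/6$, the perturbation can be a simple graph. If $\delta=0$, it can be $H\cup G(n,p)$ for a deterministic graph $H$ of maximum degree at most $\gamma np$.
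\end{thm}

\begin{proof}
After shrinking $\gamma$ and $\delta$ slightly, it suffices to construct $P$ and $N$ with row sums at most $(\gamma+o(1))d$ and $(\delta+o(1))d$.

\textbf{The network.} Split the vertices as evenly as possible into classes $C_j$, $j\in\mathbb Z_6$, and set $\theta^0_v=\pi j/3$ for $v\in C_j$. Independently of $G$, let $H$ contain each pair from consecutive classes with probability $3\gamma p/(1-p)$, and add these edges to $G$. If $\delta\le1/6$, delete each edge between opposite classes with probability $6\delta$. Otherwise, put a repulsive edge on each non-edge between opposite classes with probability $6\delta p/(1-p)$. All choices are independent, and the row sums are as required with high probability.

The resulting matrix $A$ has independent entries above the diagonal, with $\mathbb E|A_{uv}|=O(p)$. For distinct $u\in C_j$ and $v\in C_k$, we have $\mathbb EA_{uv}=pb_{j-k}$, where
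\[
b_0=b_{\pm2}=1,\qquad b_{\pm1}=1+3\gamma,\qquad b_3=1-6\delta.
\]
By Chernoff's inequality and~\eqref{eq:bern}, the following hold with high probability, uniformly in $v\in C_k$ and $j$:
\begin{gather}
\sum_u|A_{uv}|=O(d),\qquad\sum_{u\in C_j}A_{uv}=\frac d6b_{j-k}+o(d),\label{eq:rows}\\
\bigl\|\bigl((A_{uv}-\mathbb EA_{uv})\cos(\theta^0_u-\theta^0_v)\bigr)_{u,v}\bigr\|=o(d).\label{eq:norm}
\end{gather}
With $\kappa=\gamma/2+\delta>0$, it follows from~\eqref{eq:rows} that, uniformly in $v$ and $t$,
\begin{equation}
\sum_uA_{uv}\sin(\theta^0_v-\theta^0_u+t)=\kappa d\sin t+o(d). \label{eq:restore}
\end{equation}

\textbf{Convexity.} Up to an error of norm $o(d)$, the Hessian of $E_A$ at $\theta^0$ is $\kappa dI-W$, where $W$ has the constant value $pb_{j-k}\cos(\pi(j-k)/3)$ on $C_j\times C_k$. On vectors that sum to zero in each class, this matrix acts as $\kappa d$. On the Fourier modes $0,\pm1,\pm2,3$ of $\mathbb Z_6$, its eigenvalues are, up to $o(d)$, equal to $d$ times
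\[
0,\qquad\frac\gamma4+2\delta-\frac12,\qquad\frac{3\gamma}4,\qquad\gamma+2\delta.
\]
All but the first are positive. We remove the zero mode by setting
\[
F_A(x)=E_A(\theta^0+x)+\frac d{2n}\Bigl(\sum_vx_v\Bigr)^2.
\]
On the box $\|x\|_\infty\le\eta$, the Hessian of $F_A$ differs from its value at $0$ by $O(\eta d)$ in norm. So there are constants $\lambda>0$ and $0<\eta<1/10$ such that $\nabla^2F_A\succeq\lambda dI$ on the box. Let $x^*$ minimize $F_A$ there. By~\eqref{eq:restore} with $t=0$,
\[
\|x^*\|_2\le\frac{\|\nabla F_A(0)\|_2}{\lambda d}=o(\sqrt n).
\]

\textbf{The minimizer is interior.} Let $A^v$ be $A$ with row and column $v$ replaced by their expectations. This changes the matrix in~\eqref{eq:norm} by $O(\sqrt d)$ in norm, and~\eqref{eq:rows} remains true. So $F_{A^v}$ satisfies the same estimates. Let $x^v$ be its minimizer on the box, and set $x^v=0$ if the minimizer is not unique. On the event~\eqref{eq:rows}--\eqref{eq:norm}, we have $\|x^v\|_1=o(n)$.

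The gradients of $F_A$ and $F_{A^v}$ differ by $O(d)$ in coordinate $v$, and by $O(\sqrt d)$ in Euclidean norm over the other coordinates. Strong convexity gives $\|x^*-x^v\|_2=O(1)$.

Crucially, $x^v$ is independent of row $v$ of $A$. Conditionally on any $x^v$ with $\|x^v\|_1=o(n)$, the sum $\sum_u|A_{uv}||x^v_u|$ has independent terms in $[0,1]$ and mean $o(d)$. Since $d\gg\log n$, it is $o(d)$ with probability $1-o(1/n)$. A union bound and the Cauchy--Schwarz inequality show that, with high probability,
\[
\sum_u|A_{uv}||x^*_u|\le o(d)+O(\sqrt d)=o(d)\qquad\text{for all }v.
\]
Together with~\eqref{eq:restore} and $\|x^*\|_1=o(n)$, this yields
\[
\partial_vF_A(x^*)=\kappa d\sin x^*_v+o(d).
\]
If $|x_v^*|=\eta$, moving $x_v^*$ inward would decrease $F_A$. So $x^*$ is interior and $\nabla F_A(x^*)=0$.

The coordinates of $\nabla E_A$ always sum to zero. Hence $\sum_vx^*_v=0$ and $\nabla E_A(\theta^0+x^*)=0$. The Hessians of $E_A$ and $F_A$ agree on vectors with zero sum, so this equilibrium is strictly stable. It is not in phase because $\eta<1/10$. When $\delta=0$, averaging over $H$ gives a deterministic choice that works with high probability over $G$.
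\end{proof}

In particular, the factor $1/2$ in Corollary~\ref{cor:small}(i) cannot be lowered, even when $H$ is chosen before the shortcuts are drawn.

\section{Three quarters is exact for random graphs}\label{sec:bridge}

We now allow only the removal of edges. Place four equal clusters a quarter turn apart and cut all edges between opposite clusters. Each vertex keeps three quarters of its edges. Since $\cos(\pi/2)=0$, nothing resists a relative rotation of the clusters to second order. This is the borderline state of the dense theory,~\cite{KSTdense} and in the complete graph it cannot be stabilized by removing slightly more edges.~\cite{LZ}

A sparse graph offers a new possibility. We choose the clusters ourselves, so we can arrange for a few vertices to have nearly all their neighbors in two adjacent clusters. Such a vertex can sit halfway between them and act as a \emph{bridge}, holding them together without losing many edges. The stiffness gained is small, so the forces must balance exactly. We arrange this with a standard flow argument.

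\begin{lem}\label{lem:flow}
Assume~\eqref{eq:range}. Fix $\eta\in(0,1)$, and let $X,Y$ be disjoint vertex sets of size $\Theta(n)$. Prescribe integer degrees, uniformly of the form $f(x)=(1-\eta+o(1))p|Y|$ on $X$ and $f(y)=(1-\eta+o(1))p|X|$ on $Y$, with the same total on both sides. With high probability, the edges of $G(n,p)$ between $X$ and $Y$ contain a subgraph with exactly these degrees.
\end{lem}
\begin{proof}
Write $f(I)$ for the sum of $f$ over $I$, and $e(I,J)$ for the number of edges between $I$ and $J$. By the max-flow min-cut theorem, it suffices to show that
\begin{equation}
e(I,J)\ge f(I)-f(Y\setminus J) \label{eq:cut}
\end{equation}
for all $I\subseteq X$ and $J\subseteq Y$. Put $s=|I|/|X|$, $t=|J|/|Y|$, and $Z=p|X||Y|$. The right side equals $f(I)+f(J)-f(X)$, so by symmetry we may assume $s\le t$. We may also assume it is positive, which forces $1-t\le2s$ and hence $t\ge1/3$. Since $s+t-1\le st$, the right side is at most $((1-\eta)t+o(1))sZ$.

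With high probability, all degrees between $X$ and $Y$ are concentrated, and $\|G-\mathbb EG\|=o(d)$ by~\eqref{eq:bern}. So, for all such $I$ and $J$,
\begin{align*}
e(I,Y)&=(1+o(1))sZ,\\
e(I,Y\setminus J)&\le\bigl(s(1-t)+o(1)\sqrt{s(1-t)}\bigr)Z.
\end{align*}
Subtracting gives $e(I,J)\ge(t-o(1))sZ$, and~\eqref{eq:cut} follows.
\end{proof}

\begin{thm}\label{thm:bridge}
Assume~\eqref{eq:range} and let $\varepsilon>0$. With high probability, $G(n,p)$ has a spanning subgraph that keeps at least a fraction $3/4-\varepsilon$ of the edges at every vertex and has a strictly stable equilibrium that is not in phase.
\end{thm}

\begin{proof}
Let $\eta=\min(\varepsilon/3,1/20)$. Indices $i$ are taken modulo $4$.

\textbf{The vertex classes.} Put
\[
M=\Bigl\lfloor\frac\eta{4p}\Bigr\rfloor,\qquad\ell=\Bigl\lfloor\frac{(1-2\eta)d}2\Bigr\rfloor,\qquad m=M\ell.
\]
Fix four disjoint sets $B_i$ of $M$ vertices each, the bridges, and expose the edges that touch them. Call a non-bridge vertex \emph{private} to a bridge $b$ if $b$ is its only neighbor among the bridges. This has probability $p(1-p)^{4M-1}\ge(1-\eta)p$, independently for different vertices. As $4M=o(n)$, with high probability every bridge has at least $2\ell$ private neighbors.

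For each $b\in B_i$, put $\ell$ of its private neighbors in a set $U_i^+$ and another $\ell$ in a set $U_{i+1}^-$. Each of these eight sets has size $m=(1+o(1))\eta(1-2\eta)n/8$. Split the remaining vertices into sets $V_0,\dots,V_3$, each of size $\nu$ or $\nu+1$. For large $n$ we have $\nu\ge(1-\eta)n/4$. The edges between non-bridges have not yet been exposed, so Lemma~\ref{lem:flow} applies to any two of these twelve sets.

\textbf{The subgraph.} Let $a=\lfloor(1-\eta)p\nu\rfloor$. On each $V_i$, choose integer-valued functions $f$ and $g$, as nearly constant as possible, with sums $am$ and $a\nu$. We keep only the following edges:
\begin{enumerate}
\item[(a)] those from each bridge to its $2\ell$ chosen neighbors;
\item[(b)] all edges inside each $V_i$;
\item[(c)] between $V_i$ and $V_{i+1}$, a subgraph in which each vertex $v$ has degree $g(v)$;
\item[(d)] between $U_i^\pm$ and each of $V_{i-1},V_i,V_{i+1}$, a subgraph with degree $a$ on $U_i^\pm$ and degree $f(v)$ at each vertex $v$ on the other side.
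\end{enumerate}
Lemma~\ref{lem:flow} provides (c) and (d). Bridges keep $2\ell$ edges, and all other vertices keep at least $(3-o(1))a$. So every degree is at least $(3/4-2\eta)d$, and the required fraction of edges is kept.

\textbf{The equilibrium.} Let $\psi\in(0,\pi/4)$ solve
\begin{equation}
a\sin\psi=\sin(\pi/4-\psi), \label{eq:psi}
\end{equation}
so that $\sin\psi\le1/a$. Assign the phases
\[
\frac{i\pi}2\text{ on }V_i,\qquad\frac{i\pi}2\pm\psi\text{ on }U_i^\pm,\qquad\frac{i\pi}2+\frac\pi4\text{ on }B_i.
\]
A bridge has $\ell$ neighbors at each of the relative angles $\pm(\pi/4-\psi)$, so the force on it vanishes. At a vertex of $U_i^\pm$, the forces from $V_{i+1}$ and $V_{i-1}$ cancel, and those from $V_i$ and the bridge cancel by~\eqref{eq:psi}. At a vertex of $V_i$, the forces cancel in pairs: $V_{i+1}$ with $V_{i-1}$, $U_i^+$ with $U_i^-$, and $U_{i+1}^\pm$ with $U_{i-1}^\pm$. So this state is an exact equilibrium.

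\textbf{Strict stability.} Given $\varphi\in\mathbb R^n$, let $t_i$ be its mean on $V_i$. Write $\varphi=t_i+\xi$ on $W_i=V_i\cup U_i^+\cup U_i^-$, and put $\tau_i=t_{i+1}-t_i$. The form $Q(\varphi)$ is a sum over edges, with weights $\cos(\theta_u-\theta_v)$. Edges of type (c) have weight zero. We estimate the remaining edges in three groups.

First consider edges inside $W_i$. By concentration of the degrees and~\eqref{eq:bern}, those inside $V_i$ contribute at least $(1-o(1))p\nu\sum_{v\in V_i}\xi_v^2$. An edge from $u\in U_i^\pm$ to $v\in V_i$ contributes at least $(\xi_u^2/2-\xi_v^2)\cos\psi$. Each such $u$ lies on $a$ of these edges, and each such $v$ on $2f(v)\le\eta d/4$. As $\eta\le1/20$, this group contributes at least $(d/10)\|\xi\|_2^2$ in total.

Next consider edges of type (d) between $W_i$ and $W_{i+1}$. They form four subgraphs with $am$ edges each. Two have weight $\sin\psi$ and two have weight $-\sin\psi$. Expanding the squares $(\tau_i+\xi_v-\xi_u)^2$, we see that the terms in $\tau_i^2$ cancel. The absolute weights of the edges in this group sum to at most $2$ at each vertex, and to at most $4m$ for each $i$. By the Cauchy--Schwarz inequality, the group contributes at least
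\[
-8\sqrt m\,\|\tau\|_2\|\xi\|_2-4\|\xi\|_2^2.
\]

Finally, the bridge edges have weight $\cos(\pi/4-\psi)\in[1/2,1]$. For each $b\in B_i$, pair its neighbors $u\in U_i^+$ with its neighbors $u'\in U_{i+1}^-$. For each pair,
\begin{align*}
(\varphi_b-\varphi_u)^2+(\varphi_b-\varphi_{u'})^2&\ge\tfrac12(\varphi_u-\varphi_{u'})^2\\
&\ge\tfrac14\tau_i^2-\xi_u^2-\xi_{u'}^2.
\end{align*}
There are $m$ pairs for each $i$, so this group contributes at least $(m/8)\|\tau\|_2^2-\|\xi\|_2^2$.

Adding the three estimates gives
\[
Q(\varphi)\ge\Bigl(\frac d{10}-5\Bigr)\|\xi\|_2^2-8\sqrt m\,\|\tau\|_2\|\xi\|_2+\frac m8\|\tau\|_2^2.
\]
For large $d$, the right side is positive unless $\xi=0$ and $\tau=0$. In that case $\varphi$ is constant off the bridges. Only the bridge edges then contribute to $Q$, and their sum is positive unless $\varphi$ is constant everywhere.
\end{proof}

If $\gamma+8\delta>2$, then either $\gamma>0$ and Theorem~\ref{thm:hex} applies, or $\delta>1/4$ and Theorem~\ref{thm:bridge} applies. With Corollary~\ref{cor:ER}, this completes the picture.

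\begin{cor}\label{cor:sharp}
Assume~\eqref{eq:range}. The probability that every $(\gamma,\delta)$-perturbation of $G(n,p)$ is globally synchronizing tends to $1$ if $\gamma+8\delta<2$, and to $0$ if $\gamma+8\delta>2$. When $\delta\le1/6$ or $\gamma=0$, the same holds for perturbations that are simple graphs.
\end{cor}

\section{Discussion}

We have determined how much arbitrary structure a random network of identical oscillators can tolerate. Each random link offsets two attractive links, or a quarter of a repulsive one, and these exchange rates are exact. The positive result holds for every good expander, with no assumption on where the extra links lie.

Theorem~\ref{thm:bridge} also shows that sparse random graphs do not simply inherit the behavior of the complete graph. Their critical connectivity is $3/4$, while that of the complete graph is at most $0.717$.~\cite{OKupper} The construction relies on a vanishing fraction of the oscillators, which a continuum limit would not see.

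Three questions remain. First, for $1/6<\delta<1/4$ our construction uses repulsive links, and the exact boundary for simple graphs may lie above~\eqref{eq:line}. Second, our constructions need $np\gg\log n$, whereas the positive result holds from the moment of connectivity. Third, the constant $1/2$ in Corollary~\ref{cor:small}(i) is optimal over all substrates, but a particular substrate may need fewer shortcuts. For the ring lattice of Watts and Strogatz with degree $\gg\log n$, we have shown that any rewiring probability above $1/3$ suffices, and it would be interesting to find the exact threshold.

\begin{thebibliography}{99}
\bibitem{Kuramoto} Y. Kuramoto, \emph{Chemical Oscillations, Waves, and Turbulence} (Springer, 1984).
\bibitem{Taylor} R. Taylor, ``There is no non-zero stable fixed point for dense networks in the homogeneous Kuramoto model,'' J. Phys. A \textbf{45}, 055102 (2012).
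\bibitem{KSTdense} M. Kassabov, S. H. Strogatz, and A. Townsend, ``Sufficiently dense Kuramoto networks are globally synchronizing,'' Chaos \textbf{31}, 073135 (2021).
\bibitem{Open} A. S. Bandeira, A. Kireeva, A. Maillard, and A. R\"odder, ``Randomstrasse101: Open problems of 2024,'' arXiv:2504.20539, Conjecture 5.
\bibitem{LZ} S. Lepsveridze and S. Zhang, ``Graphs with connectivity $3/4-\varepsilon$ are globally synchronizing,'' arXiv:2608.20010.
\bibitem{OKlower} K. P. O'Keeffe, ``Beyond 11/16: dense Kuramoto networks that resist synchrony,'' arXiv:2610.21271.
\bibitem{OKupper} K. P. O'Keeffe, ``Below 3/4: the critical connectivity of Kuramoto networks is at most 0.717,'' arXiv:2611.40684; see also arXiv:2612.02130.
\bibitem{LXB} S. Ling, R. Xu, and A. S. Bandeira, ``On the landscape of synchronization networks: A perspective from nonconvex optimization,'' SIAM J. Optim. \textbf{29}, 1879 (2019).
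\bibitem{KSTrandom} M. Kassabov, S. H. Strogatz, and A. Townsend, ``A global synchronization theorem for oscillators on a random graph,'' arXiv:2203.03152.
\bibitem{ABKSST} P. Abdalla, A. S. Bandeira, M. Kassabov, V. Souza, S. H. Strogatz, and A. Townsend, ``Expander graphs are globally synchronizing,'' arXiv:2210.12788.
\bibitem{JMS} V. Jain, C. Mizgerd, and M. Sawhney, ``The random graph process is globally synchronizing,'' arXiv:2501.12205.
\bibitem{CGM} C. Carvallo, P. Groisman, and D. Mitsche, ``Random 3-regular graphs are not globally synchronizing,'' arXiv:2610.09135.
\bibitem{WS} D. J. Watts and S. H. Strogatz, ``Collective dynamics of `small-world' networks,'' Nature \textbf{393}, 440 (1998).
\bibitem{WSG} D. A. Wiley, S. H. Strogatz, and M. Girvan, ``The size of the sync basin,'' Chaos \textbf{16}, 015103 (2006).
\bibitem{Medvedev} G. S. Medvedev, ``Small-world networks of Kuramoto oscillators,'' Physica D \textbf{266}, 13 (2014).
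\bibitem{MABB} A. D. McRae, P. Abdalla, A. S. Bandeira, and N. Boumal, ``Nonconvex landscapes for $\mathbf Z_2$ synchronization and graph clustering are benign near exact recovery thresholds,'' arXiv:2407.13407.
\bibitem{McRae} A. D. McRae, ``Benign landscapes for synchronization on spheres via normalized Laplacian matrices,'' arXiv:2503.18801.
\bibitem{SV} B. Sudakov and V. H. Vu, ``Local resilience of graphs,'' Random Struct. Algorithms \textbf{33}, 409 (2008).
\bibitem{REW} F. Rakoto Endor and I. Waldspurger, ``Benign landscape for Burer--Monteiro factorizations of MaxCut-type semidefinite programs,'' arXiv:2411.03103.
\bibitem{GLPR} B. Geshkovski, C. Letrouit, Y. Polyanskiy, and P. Rigollet, ``A mathematical perspective on transformers,'' arXiv:2312.10794, Appendix A.
\bibitem{HKP} C. Hoffman, M. Kahle, and E. Paquette, ``Spectral gaps of random graphs and applications,'' arXiv:1201.0425.
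\bibitem{Tropp} J. A. Tropp, ``An introduction to matrix concentration inequalities,'' Found. Trends Mach. Learn. \textbf{8}, 1 (2015).
\bibitem{Friedman} J. Friedman, ``A proof of Alon's second eigenvalue conjecture and related problems,'' Mem. Amer. Math. Soc. \textbf{195}, no. 910 (2008).
\bibitem{ZB} Y. Zhong and N. Boumal, ``Near-optimal bounds for phase synchronization,'' SIAM J. Optim. \textbf{28}, 989 (2018).
\end{thebibliography}

\end{document}
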